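# A short proof of the tight bounds for strategyproof facility location with outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Eiben, Klumper, Schäfer and Tsikiridis determined the best approximation ratios of deterministic strategyproof mechanisms for locating a facility on a line when the $z$ farthest agents are ignored. We prove their theorem from first principles in about a page. Every upper and lower bound, for both objectives, comes from counting the agents on one side of the facility. The same two lemmas recover their optimal mechanism with predictions and give the whole consistency–robustness frontier. An independent last section determines the optimal randomized ratios.

## 1. The theorem and what is new

There are $n$ agents at $x_1,\dots,x_n\in\mathbb R$, with order statistics $x_{(1)}\le\dots\le x_{(n)}$. Fix the number of outliers $z$, where $1\le z\le n-2$, and put
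$$m=n-z\ge 2,\qquad h=\lfloor n/2\rfloor .$$
The utilitarian and egalitarian costs of a location $y$ are
$$SC(y)=\min_{|S|=m}\sum_{i\in S}|y-x_i|,\qquad MC(y)=\min_{|S|=m}\max_{i\in S}|y-x_i|.$$
Both are attained by the $m$ agents nearest to $y$. Their minima over $y$ are $SC^*$ and $MC^*$.

A mechanism maps the reported profile to a location. It is *strategyproof* if no agent can bring the output strictly closer to herself by misreporting. It has *ratio* $\rho\ge1$ if its output always costs at most $\rho$ times the optimum. Mechanisms are deterministic until Section 4.

The main result of Deligkas et al. [1, Sections 2–4] is the following.

**Theorem 1.**

1. *If $z<n/2$, the median $x_{(\lceil n/2\rceil)}$ is strategyproof and has ratio*
$$\frac{h}{m-h}=\begin{cases}\dfrac{n}{n-2z}& n\text{ even},\\[2mm] \dfrac{n-1}{n-2z+1}& n\text{ odd}\end{cases}$$
*for $SC$. Every $x_{(k)}$ with $z<k\le n-z$ is strategyproof and has ratio $2$ for $MC$.*
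2. *If $z<n/2$, no strategyproof mechanism has a smaller ratio for either objective.*
3. *If $z\ge n/2$, no strategyproof mechanism has a finite ratio for either objective.*

**The known proof.** The only earlier proof I know is that of [1]. It consists of five separate arguments: two upper bounds, two lower bounds and the impossibility. The utilitarian upper bound uses a structure lemma for optimal solutions, a reduction to two-point instances, and four cases for the parities of $n$ and $z$. The utilitarian lower bound uses Moulin's characterization of anonymous strategyproof mechanisms [2] and a case analysis on four profiles. The other two negative results use a corollary of that characterization. The results on predictions have further proofs of their own.

**What is new.**

- Section 2 proves all of Theorem 1 with one estimate and one construction. It uses no outside result, no structure lemma for optimal solutions and no parity cases. It also drops the anonymity assumption of [1].
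- Section 3 uses the same two lemmas to find every achievable consistency–robustness pair. This includes the optimality of the In-Range mechanism of [1].
- Section 4 finds the optimal randomized ratios for all $n$ and $z$, answering two questions from [1].

**Ideas used from elsewhere.** Evaluating the mechanism on the optimum's non-outliers comes from [1], and our hard instance ends up essentially as their three-cluster profile. Bounding a distance by counting agents and then applying the triangle inequality is standard; see [5, 6]. The first step of Lemma B is the "uncompromising" property of Border and Jordan [3], also used in [1, 4]. We prove it directly.

## 2. Proof of Theorem 1

For an integer $0\le b<m$, let
$$R(b)=\max\Big\{1,\ \frac{b}{m-b}\Big\}.$$
The two lemmas say that leaving $b$ agents on one side of the facility costs exactly the factor $R(b)$.

**Lemma A.** *Let $y\ne o$ be two points and let $b<m$. If at most $b$ agents lie strictly on $o$'s side of $y$, then*
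$$SC(y)\le R(b)\,SC(o)\qquad\text{and}\qquad MC(y)\le 2\,MC(o).$$

*Proof.* Let $d=|y-o|$, and consider the $m$ agents nearest to $o$. Some $m-b$ of them lie at $y$ or beyond it, as seen from $o$. Hence
$$SC(o)\ge (m-b)d,\qquad MC(o)\ge d.$$
Moving the facility from $o$ to $y$ brings it $d$ closer to these $m-b$ agents, and at most $d$ farther from the other $b$. Hence
$$SC(y)\le SC(o)+(2b-m)d,\qquad MC(y)\le MC(o)+d\le 2\,MC(o).$$
If $2b\le m$, this gives $SC(y)\le SC(o)$. Otherwise, substituting $d\le SC(o)/(m-b)$ gives $SC(y)\le\frac{b}{m-b}SC(o)$. ∎

**Lemma B.** *Let $1\le b\le m$. Suppose that on some profile of distinct locations, a strategyproof mechanism leaves at least $b$ agents strictly on one side of its output $y$. If $b<m$, its ratio is at least $R(b)$ for $SC$ and at least $2$ for $MC$. If $b=m$, it has no finite ratio for either.*

*Proof.* First, *moving an agent toward the facility, without passing it, does not move the facility.* By symmetry, suppose she moves from $u$ to $v$ with $y\le v<u$, and the output becomes $y'$. Strategyproofness at $v$ gives $|y'-v|\le v-y$, so $y'\in[y,\,2v-y]$. Every point of this interval other than $y$ is strictly closer to $u$ than $y$ is. So strategyproofness at $u$ forces $y'=y$.

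Now say $b$ agents lie to the right of $y$, and let $\varepsilon$ be the least positive distance from an agent to $y$. One at a time, move these $b$ agents to $y+\varepsilon$. Of the other agents, move the $m-b$ nearest to $y$ onto $y$. The output is still $y$, and every agent not at $y$ is at least $\varepsilon$ away from it.

At most one agent started at $y$. So if $b<m$, exactly $m-b$ agents are now at $y$, and
$$SC(y)=b\varepsilon,\quad SC(y+\varepsilon)\le(m-b)\varepsilon,\qquad MC(y)=\varepsilon,\quad MC(y+\varepsilon/2)\le\varepsilon/2 .$$
If $b=m$, both costs vanish at $y+\varepsilon$. They are positive at $y$, which holds at most one agent while $m\ge2$. ∎

*Proof of Theorem 1.* Note that $h<m$ exactly when $z<n/2$. In that case $R(h)=h/(m-h)$, because $2h\ge n-1\ge m$.

Every order statistic is strategyproof: an agent to its left can only push it right, and an agent to its right can only push it left. The median has at most $h$ agents strictly on each side. For $z<k\le m$, the point $x_{(k)}$ has fewer than $m$ strictly on each side. If the output is not already optimal, apply Lemma A with $o$ optimal. This proves part 1.

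Conversely, run any strategyproof mechanism on $n$ distinct locations. At least $n-1$ agents are not at the output, so at least $h$ lie strictly on one side of it. Lemma B with $b=\min\{h,m\}$ proves parts 2 and 3. ∎

This completes the proof of the main theorem. The remaining sections are extensions.

## 3. Predictions

Let $z<n/2$. The mechanism now also receives a prediction $p\in\mathbb R$, and it must be strategyproof for each fixed $p$. It is *$\alpha$-consistent* if it has ratio $\alpha$ whenever $p$ is an optimal location. It is *$\beta$-robust* if it has ratio $\beta$ for all $p$.

Call an integer $c$ *admissible* if $z\le c<n/2$. For such $c$, let $M_c$ output the point of $[x_{(c+1)},x_{(n-c)}]$ nearest to $p$. These are the In-Range mechanisms of [1], with their confidence parameter. Equivalently, $M_c$ is the median of the reports together with $n-1-2c$ copies of $p$, a device used in [7]. So it is strategyproof for the same reason as an order statistic.

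**Theorem 2.**

1. *The output $y$ of $M_c$ satisfies*
$$SC(y)\le\min\{R(c)\,SC(p),\ R(n-1-c)\,SC^*\}.$$
*In particular, $M_c$ is $R(c)$-consistent and $R(n-1-c)$-robust.*
2. *Suppose a strategyproof mechanism is $\alpha$-consistent and $\beta$-robust, with $\beta<\infty$. If the objective is $SC$, then $\alpha\ge R(c)$ and $\beta\ge R(n-1-c)$ for some admissible $c$. If it is $MC$, then $\alpha\ge2$.*

*Proof.* (1) At most $n-1-c<m$ agents lie strictly on each side of $y$. If $y\ne p$, at most $c$ lie strictly on $p$'s side. Apply Lemma A with $o$ optimal and with $o=p$.

(2) Let $b$ be the largest number of agents that the mechanism leaves strictly on one side of its output, over all predictions and all profiles of distinct locations. As before, $b\ge h$. Lemma B gives $b<m$, and $\beta\ge R(b)$ in the case of $SC$. So $c=n-1-b$ is admissible.

Take $0<\varepsilon<1$ and place the agents at distinct points: $c$ in $[-\varepsilon,0]$, another $m-c$ in $[1,1+\varepsilon]$, and $z$ far agents beyond $n+2$. Then
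$$SC^*\le m-c+m\varepsilon,\qquad MC^*\le\tfrac12+\varepsilon .$$
By the choice of $b$, the output satisfies $y\ge1$, even with a perfect prediction.

A set of $m$ agents with no far agent contains the first $c$ agents, each at distance at least $1$ from $y$. Any other set of $m$ agents contains two that are more than $n$ apart, since $m>z$. Hence $SC(y)\ge c$ and $MC(y)\ge1$. Let $\varepsilon\to0$. ∎

The consistency–robustness results of [1, Section 5] are special cases.

- Suppose $n\ge3z$. The largest admissible $c$ with $R(c)=1$ is $\lfloor m/2\rfloor$. For this $c$, the mechanism $M_c$ has ratio $\min\{\eta,\beta\}$, where $\eta=SC(p)/SC^*$ is the prediction error and
$$\beta=\frac{n-1-c}{c+1-z}=\begin{cases}\frac{n+z-1}{n-3z+1}& n-z\text{ odd},\\[1mm] \frac{n+z-2}{n-3z+2}& n-z\text{ even}.\end{cases}$$
No $1$-consistent strategyproof mechanism has better robustness.
- Suppose $2z<n<3z$. Finite robustness forces consistency at least $R(z)=z/(n-2z)>1$, which $M_z$ attains.
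- For $MC$, finite robustness forces consistency at least $2$.

## 4. Randomized mechanisms

For randomized mechanisms, strategyproofness and ratios refer to expected distances and expected costs. Deligkas et al. [1] proved the lower bound $2$ for $MC$ at $(n,z)=(3,1)$. For $SC$ they proved the lower bounds $3/2$ at $(4,1)$ and $2$ at $(5,2)$. For even $n$ they gave the upper bound $\frac{n-1}{n-2}$ when $z=1$, and $\frac{n^2-2nz+2z}{(n-2z)(n-2z+2)}$ when $2\le z<n/2$. They asked whether randomization helps for odd $n$, and whether the impossibility for $z\ge n/2$ persists.

Write $w=n-2z$, and let $e\in\{0,1\}$ be $n\bmod 2$.

**Theorem 3.** *If $z\ge n/2$, no randomized strategyproof mechanism has a finite ratio for either objective. If $z<n/2$, the optimal ratio is $2$ for $MC$, and for $SC$ it is*
$$r=\frac{zm}{zw+e}=1+\frac{z^2-e}{zw+e}.$$

Thus $r=\frac{n-z}{n-2z}$ for even $n$. Randomization can also help for odd $n$: at $(7,2)$ we get $r=10/7$, against the deterministic $3/2$.

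A mechanism with finite ratio has an output with finite mean. Also, if some point holds at least $m$ agents, the optimum is $0$, so the output is almost surely such a point. We use both facts below.

### Impossibility for $z\ge n/2$

Here $2m\le n$. Put $m$ agents at $-1$, another $m$ at $1$, and the rest at distinct points beyond $2$. If the ratio is finite, some $s\in\{-1,1\}$ is output with positive probability. Move one agent from $s$ to $2s$. The output is now $-s$ almost surely, so she gains by reporting $s$.

### Upper bounds for $z<n/2$

Theorem 1 covers $MC$. For $SC$, draw $U$ uniformly from the open interval of length $z/r$ centred at $n/2$, and output $x_{(\lceil U\rceil)}$. Since $r\ge1$, this interval lies in $(0,n)$. The mechanism is a fixed lottery over order statistics, so it is strategyproof. It is also symmetric under reflection of the line.

Let $o$ be optimal and let $S$ be its $m$ nearest agents. The total distance from a location to $S$ is the integral, over $v\in\mathbb R$, of the number of members of $S$ that $v$ separates from that location. We compare the integrands for the output and for $o$.

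Points outside $[x_{(1)},x_{(n)}]$ separate the output from nobody. So let $x_{(k)}<v<x_{(k+1)}$ with $v\ne o$, and let $a$ members of $S$ lie to the left of $v$. By symmetry assume $a\le m/2$. Then $v$ separates $o$ from at least $a$ members. In expectation it separates the output from $a+F\cdot(m-2a)$ members, where $F=\Pr[U\le k]$. It suffices to show
$$F\cdot(m-2a)\le(r-1)a .$$

This is clear if $F=0$. Otherwise put $t=k-n/2$. Then $F\le\frac12+\frac{rt}{z}$ and $t^2\ge e/4$. Also $a\ge k-z=\frac w2+t$, so $0\le m-2a\le z-2t$. The definition of $r$ gives $z-re/z=(r-1)w$. Therefore
$$F\cdot(m-2a)\le\Big(\frac12+\frac{rt}z\Big)(z-2t)=\frac z2-\frac{2rt^2}{z}+(r-1)t\le(r-1)\Big(\frac w2+t\Big)\le(r-1)a .$$

### Lower bounds for $z<n/2$

Consider a strategyproof mechanism with finite ratio $\rho$. Let $Y$ be its output on some profile, and let $Y'$ be its output after every agent to the right of a point $q$ is moved to $q$. We claim
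$$\mathbb E|Y'-q|\ge q-\mathbb EY. \tag{1}$$
This extends the familiar argument for co-located agents [8].

To prove (1), slide a point $u$ from the far right down to $q$. Whenever $u$ meets an agent, move her to $q$. Track $u-\mathbb E|Z-u|$, where $Z$ is the current output. This quantity is initially at most $\mathbb EY$. It does not increase as $u$ slides, by the triangle inequality. It does not increase when an agent at $u$ is moved, by strategyproofness. At $u=q$ we obtain (1).

Now place one *far* agent at each of $-L^j$ and $1+L^j$, for $j=1,\dots,z$, where $L\ge3m$. There are $w$ agents left to place.

**Egalitarian cost.** Put all $w$ at $0$. Moving the left far agents to $0$ forces the output $0$, so the mirror image of (1) gives $\mathbb EY\le0$.

Move the right far agents to $1$ instead. Then $\mathbb E|Y'-1|\ge1$ by (1), and $MC^*\le\frac12$. Any $m$ agents now include one at $1$, or else include agents at both $0$ and $-L$. So for every $y$, either $MC(y)\ge|y-1|$ or $MC(y)\ge\max\{|y|,L/2\}$. In both cases $|y-1|\le(1+2/L)\,MC(y)$. Taking expectations gives $1\le(1+2/L)\rho/2$. Letting $L\to\infty$ gives $\rho\ge2$.

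**Utilitarian cost.** Put $a=(w-e)/2$ agents at $0$ and $a'=(w+e)/2$ at $1$, and let $Y$ be the output. Move the right far agents to $1$. There are now $m-a$ agents at $1$, so $SC^*\le a$. We claim
$$(m-2a)\,\mathbb E|Y'-1|\le(\rho-1)a. \tag{2}$$

If $a=0$, then $Y'=1$ almost surely and (2) holds. If $a\ge1$, it suffices to show that every set of $m$ agents has total distance at least $a+(m-2a)|y-1|$ from every $y$. For the set of agents at $0$ and $1$, this follows from $|y|+|y-1|\ge1$. Any other set has a leftmost member $-L^j$, and its remaining members lie within $2L^{j-1}$ of $1$. Its total distance is therefore at least
$$|y+L^j|+(m-1)\big(|y-1|-2L^{j-1}\big)\ \ge\ L^{j-1}(L-2m)+(m-2)|y-1|.$$
This suffices because $L-2m\ge m\ge a\ge1$, and (2) follows.

We have $m-2a=z+e$ and $m-2a'=z-e\ge0$. So (1), (2) and their mirror images under $y\mapsto1-y$ give
$$(z+e)(1-\mathbb EY)\le(\rho-1)a,\qquad (z-e)\,\mathbb EY\le(\rho-1)a'.$$
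Multiply the first inequality by $z-e$ and the second by $z+e$, and add. The result is $z^2-e\le(\rho-1)(zw+e)$, that is, $\rho\ge r$. This completes the proof of Theorem 3. ∎
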